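\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=3cm,textwidth=460pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introproblem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\se}{\mathsf e}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sG}{\mathsf G}
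\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ct}{ct}

\title{Cherednik Category $\cO$ in Complex Rank via Level Raising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the character problem in category $\cO$ for the rational Cherednik algebras of $S_\nu$ and $\mu_\ell\wr S_\nu$, for every complex rank $\nu$ at which the underlying Deligne category is semisimple and all parameters with $c\ne0$. Characters were previously known in type A for sufficiently generic parameters. We show that a complex rank amounts to one additional level. For each $k$ we construct a functor to category $\cO$ for an ordinary Cherednik algebra of $\mu_{\ell+1}\wr S_k$, in which $\nu$ enters as a deformation parameter. This functor is an equivalence on any given finite highest weight subquotient once $k$ exceeds an explicit bound. Thus type A in complex rank is governed by type B in integer rank, and the characters of simple objects are computed by parabolic Kazhdan--Lusztig polynomials.
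\end{abstract}

\maketitle

\section*{Introduction}

Category $\cO$ for a rational Cherednik algebra \cite{GGOR} is a highest weight category whose standard objects are indexed by the irreducible representations of a reflection group. For the groups $W_n=\mu_\ell\wr S_n$, the defining relations involve the rank $n$ only polynomially. One can therefore replace $\Rep W_n$ by the interpolating category $\cD_\nu$ of Deligne \cite{De} and Knop \cite{Kn}, and study Cherednik algebras whose rank $\nu$ is a complex number.

Etingof's program of representation theory in complex rank \cite{Et1,Et2} contains two basic families of highest weight categories. One consists of the parabolic categories $\cO$ for classical Lie algebras. For $\mathfrak{gl}_t$ and admissible parameters, Wan \cite{Wan} used categorical actions to identify these with limits of subquotients of ordinary categories $\cO$, and deduced Kazhdan--Lusztig formulas for their simple characters. The other family consists of the Cherednik categories $\cO_\nu$, which are our subject. They have Verma modules $M_\nu(\lambda)$ with simple quotients $L_\nu(\lambda)$, where $\lambda$ runs over the $\ell$-multipartitions of all sizes. The character problem for $\cO_\nu$, which goes back to \cite{Et1}, is equivalent to the following one.

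\begin{introproblem}
Determine the multiplicities $[M_\nu(\lambda):L_\nu(\mu)]$ for all values of the parameters.
\end{introproblem}

The closest earlier work is due to Entova-Aizenbud \cite{EA}, who treated type A, that is, $\ell=1$. There the parameters are $\nu$ and a coupling constant $c$. She gave necessary conditions and sufficient conditions for the existence of maps between Verma modules, and computed the simple characters for sufficiently generic $(c,\nu)$. She also found rational points at which Verma modules have infinite length. To our knowledge, the problem has remained open at such points, and for $\ell>1$.

The difficult points are those with $c\in\QQ$ and $c\nu\in\ZZ+c\ZZ$, where infinitely many resonances hold at once. The answer there is not the large rank limit of the classical one. For example, if $c=1/2$ and $\nu=-2$, then $L_\nu(\emptyset)$ occurs in $M_\nu(\square)$. For the same $c$, the simple module $L((n))$ never occurs in the standard module $\Delta((n-1,1))$.

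\subsection*{Summary of Results}

We solve the problem above for all $\ell$, all $\nu\notin\ZZ_{\ge0}$, and all parameters with $c\ne0$. The condition on $\nu$ says exactly that $\cD_\nu$ is semisimple. When $c=0$, the algebra is a wreath product of rank one algebras and the problem is elementary. The solution comes from equivalences of categories, as in \cite{Wan}, but requires no genericity or admissibility hypothesis. The classical categories that appear belong to a different reflection group, namely $\mu_{\ell+1}\wr S_k$.

\subsection*{Detailed Discussion and Main Theorems}

The Cherednik algebra of level $\ell$ depends on $c\in\CC$ and $h=(h_0,\dots,h_{\ell-1})\in\CC^\ell$; see Definition \ref{defn:H}. Given $k\ge1$ and a multipartition $\lambda=(\lambda^0,\dots,\lambda^{\ell-1})$ with $|\lambda|\le k$, put
\begin{equation}\tag{$\star$}\label{eq:dict}
h^{(k)}=\big(h_0-c(\nu-k),\ h_0+c,\ h_1,\dots,h_{\ell-1}\big),\qquad
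\lambda^{(k)}=\big((k-|\lambda|),\lambda^0,\dots,\lambda^{\ell-1}\big).
\end{equation}
These are a parameter and a label for the ordinary Cherednik algebra $H'=H_k(c,h^{(k)})$ of $\mu_{\ell+1}\wr S_k$. We write $\Delta(\xi)$ and $L(\xi)$ for its standard and simple modules. Let $\theta(\lambda)$ be the lowest eigenvalue of the Euler operator on $M_\nu(\lambda)$; it is computed in \eqref{eq:theta}. The multiplicity $[M_\nu(\lambda):L_\nu(\mu)]$ is zero unless $d=\theta(\mu)-\theta(\lambda)$ is a nonnegative integer and $|\mu|\le|\lambda|+d$.

\begin{introthm}\label{thm:A}
Let $c\ne0$ and $\nu\notin\ZZ_{\ge0}$. Suppose $d=\theta(\mu)-\theta(\lambda)\in\ZZ_{\ge0}$ and $|\mu|\le|\lambda|+d$. Then
\[
[M_\nu(\lambda):L_\nu(\mu)]=[\Delta(\lambda^{(k)}):L(\mu^{(k)})]
\]
for every integer $k>|\nu|+2|\lambda|+3d+\big(d+\max_j|h_j-h_0|\big)/|c|$.
\end{introthm}

The right-hand side is known. It is computed by parabolic Kazhdan--Lusztig polynomials of finite and affine type A, by the proof of Rouquier's conjecture due to Rouquier--Shan--Varagnolo--Vasserot, Losev and Webster \cite{RSVV,Lo16,We17}; see Subsection \ref{subsec:KL}. For $\ell=1$, the algebra $H'$ is the Cherednik algebra of the Weyl group $B_k$ with parameters $c$ and $\frac12+c(\nu-k+1)$.

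Theorem \ref{thm:A} follows from a structural statement. For a finite set $\Sigma$ of labels that is convex in the linkage order, let $\cO_\nu[\Sigma]$ be the corresponding highest weight subquotient of $\cO_\nu$.

\begin{introthm}\label{thm:B}
Let $c\ne0$ and $\nu\notin\ZZ_{\ge0}$.
\begin{enumerate}
\item[(a)] For every $k\ge1$ there is a right exact functor $\sG_k:\cO_\nu\to\cO(H')$ such that $\sG_kM_\nu(\lambda)\simeq\Delta(\lambda^{(k)})$ whenever $|\lambda|\le k$.
\item[(b)] Let $\Sigma$ be finite and convex. For $k\gg0$, the set $\Sigma^{(k)}=\{\lambda^{(k)}\mid\lambda\in\Sigma\}$ is convex, and $\sG_k$ induces an equivalence of highest weight categories $\cO_\nu[\Sigma]\simeq\cO(H')[\Sigma^{(k)}]$.
\end{enumerate}
\end{introthm}

To construct $\sG_k$, we keep $k$ of the $\nu$ coordinates and set the other $\nu-k$ equal to zero. Multiplication by the remaining coordinates survives this operation, but the Dunkl operators do not. We repair a Dunkl operator by multiplying it by a linear factor, which raises the level by one. The resulting functor is only right exact. However, when $k$ is large, the frozen coordinates have very negative rank $\nu-k$, and we show that this produces a spectral gap in any bounded range of degrees. The gap forces exactness in that range and shows that no new singular vectors appear.

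Several ideas are borrowed. Lemma \ref{lem:A} is a variant of the descriptions of cyclotomic algebras by Braverman--Etingof--Finkelberg \cite{BEF} and Webster \cite{We19}. The eigenvalue computation uses Griffeth's theorem \cite{Gr}. Comparing simple modules through a coinvariants functor follows Arakawa and Suzuki \cite{AS}, and restriction to a negative rank was used by Comes and Ostrik \cite{CO}. Freezing part of a Young diagram is also the idea behind Losev's categorical splitting \cite{Lo15}, a main tool in \cite{Wan}. Our proofs do not use categorical actions.

\vspace{6pt}
\noindent\textbf{Outlook.} We do not treat $\nu\in\ZZ_{\ge0}$, where $\cD_\nu$ must be replaced by its abelian envelope. These are the values at which our proof of the Morita equivalence in Proposition \ref{prop:morita} breaks down. It would be interesting to know whether Theorem \ref{thm:B} extends to them.

\subsection*{Outline}

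Section \ref{sec:setup} recalls Cherednik algebras in integer and complex rank. Section \ref{sec:color} describes a subalgebra of $H'$ that is Morita equivalent to it. In Section \ref{sec:functor} we construct $\sG_k$, and in Section \ref{sec:gap} we prove its exactness in bounded degree. Section \ref{sec:main} contains the proofs of the main theorems and the Kazhdan--Lusztig formulas.

\subsection*{Notation and Conventions}

\begin{itemize}
\item We work over $\CC$, and $\mu_\ell$ is the group of $\ell$th roots of unity. Throughout, $c\ne0$ and $\nu\notin\ZZ_{\ge0}$, except where we specialize to large integer rank in order to interpolate.
\item The content $\ct(\square)$ of a box is its column number minus its row number.
\item We write $s_{ab}$ for a transposition and $s_a=s_{a,a+1}$.
\item An \emph{ideal} of a poset is a downward closed subset. A subset is \emph{convex} if it contains every element lying between two of its elements.
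\end{itemize}

\section{Rational Cherednik Algebras in Complex Rank}\label{sec:setup}

In this section we fix a presentation of the cyclotomic Cherednik algebra, record the properties of its Dunkl--Opdam operators, and define $\cO_\nu$.

\subsection{Cyclotomic Cherednik Algebras}

The algebra $\CC W_n$ is generated by $S_n$ and the primitive idempotents $\eps_a^j$ of the $a$th copy of $\CC\mu_\ell$, where $j\in\ZZ/\ell$ and $j=0$ corresponds to the trivial character. A vector fixed by $\eps_a^j$ is said to have \emph{color} $j$ at the index $a$. Put $r_{ab}=s_{ab}\sum_j\eps_a^j\eps_b^j$, and set $h_\ell=h_0-1$.

\begin{defn}\label{defn:H}
The algebra $H_n(c,h)$ is generated by $\CC W_n$, commuting elements $x_1,\dots,x_n$, and commuting elements $y_1,\dots,y_n$. The group $S_n$ permutes the indices. The element $x_a$ raises, and $y_a$ lowers, the color at $a$ by one, and both preserve all other colors. The remaining relations are
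\[
[y_a,x_a]=\sum_{j=0}^{\ell-1}(h_j-h_{j+1})\eps_a^j-c\sum_{b\ne a}r_{ab},\qquad
[y_a,x_b]=c\,s_{ab}\sum_j\eps_a^{j+1}\eps_b^j\quad(a\ne b).
\]
\end{defn}

This is the usual rational Cherednik algebra of $W_n$, with the $y_a$ divided by $\ell$. It has the PBW property. It also has an anti-involution exchanging $x_a$ with $y_a$ and fixing $s_{ab}$ and $\eps_a^j$. For an $\ell$-multipartition $\xi$ of $n$, let $S^\xi$ be the simple $W_n$-module in which the boxes of $\xi^j$ carry color $j$. The standard module is $\Delta(\xi)=\CC[x]\otimes S^\xi$.

\subsection{Dunkl--Opdam Operators}

The elements
\[
u_a=x_ay_a+\sum_{j=0}^{\ell-1}h_j\eps_a^j-c\sum_{b<a}r_{ab}
\]
commute with each other and with all $\eps_b^j$ \cite{DO}. They satisfy
\begin{equation}\label{eq:hecke}
u_{a+1}=s_au_as_a-c\,r_{a,a+1},\qquad [s_a,u_b]=0\quad(b\ne a,a+1).
\end{equation}
Since $[x_ay_a,x_b]=c\,r_{ab}x_b$ for $a\neq b$, we also have
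\begin{equation}\label{eq:ux}
[u_a,x_b]=\begin{cases}
c\,r_{ab}x_b&\text{if }a<b,\\
c\,x_br_{ab}&\text{if }a>b,\\
x_a\eps_a^{\ell-1}-c\sum_{i>a}x_ar_{ai}-c\sum_{i<a}r_{ai}x_a&\text{if }a=b.
\end{cases}
\end{equation}
Let $\cH_n$ be the subalgebra generated by $\CC W_n$ and the $u_a$. Let $H_n^+$ be the subalgebra generated by $\cH_n$ and the $x_a$. By the PBW property, multiplication identifies $H_n^+$ with $\CC[x]\otimes\CC[u]\otimes\CC W_n$. Hence \eqref{eq:hecke} and \eqref{eq:ux}, together with the commutativity, permutation and color rules already stated, present $H_n^+$. This presentation does not involve $h$.

Put $\sigma=x_1s_1\cdots s_{n-1}$ and $\tau=s_{n-1}\cdots s_1y_1$. Then
\begin{equation}\label{eq:sigma}
u_{a+1}\sigma=\sigma u_a,\qquad u_1\sigma=\sigma(u_n+\eps_n^{\ell-1}),\qquad
\tau\sigma=\sum_{j=0}^{\ell-1}(u_n-h_{j+1})\eps_n^j .
\end{equation}
In particular, $\sigma^n=x_1\cdots x_n$ is a normal element of $H_n^+$. The \emph{Euler element}
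\[
E_n=\ell\sum_au_a+\sum_a\sum_{j=0}^{\ell-1}j\eps_a^j
\]
satisfies $[E_n,x_a]=x_a$ and $[E_n,y_a]=-y_a$.

We use the following description of the weights of a standard module. Let $\gamma\in\ZZ_{\ge0}^n$, and let $T$ be a standard tableau of shape $\xi$. List the indices $a$ in increasing lexicographic order of $(\gamma_a,a)$, and assign to the $i$th index in this list the box of $T$ containing $i$.

\begin{prop}[{\cite[Theorem 5.1]{Gr}}]\label{prop:weights}
The degree $i$ part of $\Delta(\xi)$ has a basis, indexed by the pairs $(\gamma,T)$ with $|\gamma|=i$, in which the $u_a$ and $\eps_a^j$ are triangular. If the index $a$ is assigned the box $\square\in\xi^j$, then the basis vector has color $j+\gamma_a$ at $a$, and the diagonal entry of $u_a$ is
\[
h_j-c\ct(\square)+\lfloor(j+\gamma_a)/\ell\rfloor .
\]
\end{prop}

Compared with \cite{Gr}, we have reversed the order of the indices, rescaled the operators, and added a function of the color to them.

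\subsection{Interpolation}\label{subsec:interp}

The symmetric tensor category $\cD_\nu$ interpolating $\Rep W_n$ is semisimple \cite{De,Kn}. Its simple objects $X_\lambda$ are indexed by all $\ell$-multipartitions. The object $X_\lambda$ interpolates $S^{\lambda[n]}$, where $\lambda[n]$ is obtained by inserting a first row of length $n-|\lambda|$ into $\lambda^0$. We call it the \emph{long row}. Let $\fh\in\cD_\nu$ interpolate the span of the $y_a$. If $X_\mu$ occurs in $\fh^*\otimes X_\lambda$, then $|\mu|$ and $|\lambda|$ differ by at most one.

Following \cite{Et1}, an \emph{$H_\nu$-module} is an ind-object $M$ of $\cD_\nu$ with morphisms $x:\fh^*\otimes M\to M$ and $y:\fh\otimes M\to M$ satisfying the interpolated relations of Definition \ref{defn:H}. For $\ell=1$ we thus use the permutation representation. Passing to the reflection representation removes a Weyl algebra factor and does not change multiplicities.

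A \emph{graded module} will mean one with a $\ZZ$-grading that is bounded below and has pieces of finite length, with $x$ and $y$ of degrees $1$ and $-1$. The anti-involution above gives a degreewise duality $M\mapsto M^\vee$, which fixes each $X_\lambda$. If $K$ carries only an action of $y$, then the induced $H_\nu$-module is $\Sym(\fh^*)\otimes K$. We call such modules \emph{induced}. Every graded module $M$ is a quotient of the induced module $\Sym(\fh^*)\otimes M$. Further examples are
\[
M_\nu(\lambda)=\Sym(\fh^*)\otimes X_\lambda,\qquad
P(\lambda,i)=\Sym(\fh^*)\otimes\Sym^{\le i}(\fh)\otimes X_\lambda .
\]

Fix $k\ge1$ and put $m=\nu-k$. The category $\cD_m$ is again semisimple, and there is a restriction functor $\Res:\cD_\nu\to\cD_m\boxtimes\Rep W_k$. We write
\[
M^\circ=\Hom_{\cD_m}(\mathbf 1,\Res M)
\]
for the $W_m$-invariants. This is an exact functor with values in $W_k$-modules. We write formulas as though the index set were $C\sqcup\{1,\dots,k\}$, where $C$ has $m$ elements, denoted by $\alpha$, which precede $1,\dots,k$. Sums over $C$ are to be read as morphisms in $\cD_m$.

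Such formulas are justified by interpolation. Each graded piece of $P(\lambda,i)^\circ$ is the fiber of a free module of finite rank over $\CC[c,h,\nu]$, localized at finitely many elements $\nu-j$ with $j\in\ZZ_{\ge0}$. The fiber at a large integer $\nu$ is the classical space. The same holds after tensoring $\Res P(\lambda,i)$ with a fixed object of $\cD_m$. Every graded module is a quotient of a sum of shifts of the $P(\lambda,i)$. Hence an identity between operators built from the generators holds in complex rank as soon as it holds in all large integer ranks.

\subsection{Highest Weight Structure}

The Euler element interpolates to an operator $E_\nu$ on any $H_\nu$-module. It acts on $X_\lambda\subset M_\nu(\lambda)$ by a scalar $\theta(\lambda)$, and Proposition \ref{prop:weights} gives
\begin{equation}\label{eq:theta}
\theta(\lambda)-\theta(\emptyset)=\sum_{j=0}^{\ell-1}\sum_{\square\in\lambda^j}\Big(\ell\big(h_j-c\ct(\square)+c\,\delta_{j,0}\big)+j\Big)-\ell\sum_{i=1}^{|\lambda|}\big(h_0-c(\nu-i)\big).
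\end{equation}

\begin{defn}
The category $\cO_\nu$ consists of the $H_\nu$-modules that are direct sums of finite length generalized eigenobjects of $E_\nu$, with eigenvalues in a finite union of sets $\theta_0+\ZZ_{\ge0}$.
\end{defn}

Its simple objects are the simple quotients $L_\nu(\lambda)$ of the Verma modules, and it decomposes according to the classes of $\theta(\lambda)$ modulo $\ZZ$. The \emph{linkage order} is generated by the relations $\mu\preceq\lambda$ for $[M_\nu(\lambda):L_\nu(\mu)]\ne0$. If $\mu\preceq\lambda$, then $\theta(\mu)-\theta(\lambda)$ is a nonnegative integer, and it bounds the absolute value of $|\mu|-|\lambda|$.

On modules graded in nonnegative degrees, a shift of $P(\lambda,i)$ represents the exact functor $M\mapsto\Hom(X_\lambda,M_i)$. It also has a finite Verma flag. The usual argument \cite[Section 2]{GGOR} now applies. For an ideal $\Lambda$ with finitely many generators, the Serre subcategory $\cO_\nu(\Lambda)$ spanned by the $L_\nu(\lambda)$ with $\lambda\in\Lambda$ is an upper finite highest weight category in the sense of \cite{BS}. Its standard objects are the $M_\nu(\lambda)$, and its costandard objects are their duals. If $\Sigma$ is finite and convex and generates the ideal $\Lambda$, we set
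\[
\cO_\nu[\Sigma]=\cO_\nu(\Lambda)/\cO_\nu(\Lambda\setminus\Sigma).
\]
This is a finite highest weight category. We use the same notation for $\cO(H')$.

\section{Deleting a Color}\label{sec:color}

In this section we cut $H'=H_k(c,h^{(k)})$ down by an idempotent, so that only $\ell$ colors remain. We show that nothing is lost in doing so.

\subsection{The Idempotent Subalgebra}

Name the $\ell+1$ colors of $H'$, in order, $*,0,\dots,\ell-1$. Their parameters are
\[
h'_*=h_0-cm,\qquad h'_0=h_0+c,\qquad h'_j=h_j\quad(j\ge1).
\]
Let $\se=\prod_a(1-\eps_a^*)$ and $A=\se H'\se$. The algebra $A$ contains $\CC W_k$, where $W_k$ has level $\ell$. Define $X_a\in A$ to be $x_a^2$ on vectors of color $\ell-1$ at $a$, and $x_a$ on the other colors. Define $Y_a\in A$ to be $y_a^2$ on vectors of color $0$ at $a$, and $y_a$ on the other colors. Thus both operators skip the color $*$. Below, $\cH_k$, $H_k^+$ and $E_k$ always refer to level $\ell$. Put
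\[
p=(u_1-h_0+cm)(u_1-h_0-c)\,\eps_1^0+\sum_{j=1}^{\ell-1}(u_1-h_j)\,\eps_1^j\ \in\cH_k .
\]

\begin{lem}\label{lem:A}
\begin{enumerate}
\item[(a)] There is an embedding $H_k^+\to A$ with $x_a\mapsto X_a$ and $u_a\mapsto u_a\se$.
\item[(b)] The algebra $A$ is generated by $H_k^+$ and $Y_1$, and $X_1Y_1=p$.
\item[(c)] Let $V$ be an $H_k^+$-module on which the $X_a$ act injectively, and suppose $pV\subset X_1V$. Then the action extends uniquely to $A$, with $Y_1=X_1^{-1}p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Only \eqref{eq:ux} needs checking, and only on vectors of color $\ell-1$ at $b$. There we expand
\[
[u_a,x_b^2]=[u_a,x_b]x_b+x_b[u_a,x_b].
\]
After one application of $x_b$, the index $b$ is the only one of color $*$. At that stage $\eps_b^{\ell-1}$ and every $r_{bi}$ act by zero. The remaining terms are those of \eqref{eq:ux} with $x_b$ replaced by $X_b$.

For injectivity, filter $H'$ by the degree in $y$. The associated graded algebra of $A$ is $\se(\CC[x,y]\rtimes(\mu_{\ell+1}\wr S_k))\se$, and the symbol of $u_a$ is $x_ay_a$. The symbols of the PBW monomials of $H_k^+$ are therefore linearly independent.

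(b) In the associated graded algebra, a monomial $x_a^iy_a^j$ running between two colors other than $*$ is a power of $x_ay_a$ times a power of $X_a$ or of $Y_a$. As the $Y_a$ are conjugate under $S_k$, this proves generation.

On a color $j\ge1$ we have $X_1Y_1=x_1y_1=u_1-h_j$. On color $0$ we have $X_1Y_1=x_1(u_1-h'_*)y_1$. By \eqref{eq:ux}, the operators $x_1$ and $u_1$ commute on vectors for which $1$ is the only index of color $*$. Hence $X_1Y_1=(u_1-h'_*)(u_1-h'_0)$ on color $0$.

(c) Let $\tilde A$ be generated by $H_k^+$ and a symbol $Y$, subject to $X_1Y=p$. It acts on $V$ and surjects onto $A$. The element $\Pi=X_1\cdots X_k$ is normal in $H_k^+$, and $\Pi Y\in H_k^+$. So for each $z\in\tilde A$, some $\Pi^iz$ lies in $H_k^+$. If $z$ maps to zero in $A$, then $\Pi^iz=0$ by (a). Since $\Pi$ is injective on $V$, the element $z$ acts by zero.
\end{proof}

In particular, $[E_k,X_a]=X_a$ and $[E_k,Y_a]=-Y_a$. We grade $A$-modules by the generalized eigenvalues of $E_k$.

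\subsection{Standard Modules and Morita Equivalence}

Let $\xi=(\xi^*,\xi^0,\dots,\xi^{\ell-1})$ be a multipartition of $k$. For a vector $v\in S^\xi$ with a definite color at each index, multiply $v$ by the product of those $x_a$ for which $a$ has color $*$. Let $S(\xi)\subset\se\Delta(\xi)$ be the span of the resulting vectors. Inspecting monomials gives
\begin{equation}\label{eq:eDelta}
\se\Delta(\xi)=\CC[X_1,\dots,X_k]\otimes S(\xi).
\end{equation}
The space $S(\xi)$ is the part of $\se\Delta(\xi)$ of lowest polynomial degree, so it is stable under $\cH_k$. The Euler element of $H'$ acts on it by a scalar, and the number of indices of each color is constant on it. Hence $E_k$ also acts on $S(\xi)$ by a scalar, which we denote by $\theta'(\xi)$.

\begin{prop}\label{prop:morita}
The image of $S(\xi)$ in $\se L(\xi)$ is nonzero for every $\xi$. Consequently $H'\se H'=H'$, and multiplication by $\se$ is a Morita equivalence between $H'$ and $A$.
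\end{prop}

\begin{proof}
Put $i=|\xi^*|$. Let $v\in S^\xi$ be the seminormal basis vector of a tableau whose last $i$ entries fill $\xi^*$. Then $\sigma^iv\in S(\xi)$. By \eqref{eq:sigma}, applied to $H'$,
\[
\tau^i\sigma^iv=\prod_{\square\in\xi^*}\big(h'_*-c\ct(\square)-h'_0\big)\,v
=(-c)^i\prod_{\square\in\xi^*}\big(\nu-(k-1-\ct(\square))\big)\,v .
\]
Since $\ct(\square)\le k-1$ and $\nu\notin\ZZ_{\ge0}$, this is nonzero. So $\sigma^iv$ survives in $L(\xi)$.

Every primitive ideal of $H'$ is the annihilator of some $L(\xi)$ by \cite{Gi}. Hence no maximal ideal contains $\se$.
\end{proof}

Thus $\theta'(\xi)$ is the lowest degree of both $\se\Delta(\xi)$ and $\se L(\xi)$. It follows that
\begin{equation}\label{eq:monotone}
[\Delta(\xi):L(\eta)]\ne0\quad\Longrightarrow\quad\theta'(\eta)-\theta'(\xi)\in\ZZ_{\ge0}.
\end{equation}

\section{The Level Raising Functor}\label{sec:functor}

We now attach an $A$-module to every graded $H_\nu$-module and prove Theorem \ref{thm:B}(a). No lower bound on $k$ is needed in this section.

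\subsection{Coinvariants}

Let $M$ be a graded $H_\nu$-module, and let $\fh_C\in\cD_m$ be the summand of $\Res\fh$ corresponding to $C$. We view the elements of $\Hom_{\cD_m}(\mathbf 1,\fh_C^*\otimes\Res M)$ as equivariant families $(v_\alpha)_{\alpha\in C}$. Define maps between this space and $M^\circ$ by
\[
\sx(v_\alpha)=\sum_{\alpha\in C}x_\alpha v_\alpha,\qquad \sy(v)=(y_\alpha v)_{\alpha\in C}.
\]

\begin{defn}
We set $\ov M=M^\circ/\im\sx$, $\ul M=\ker\sy$, and $\Omega=\sx\sy=\sum_{\alpha\in C}x_\alpha y_\alpha$.
\end{defn}

The functor $M\mapsto\ov M$ is right exact. For an induced module we have
\begin{equation}\label{eq:free}
\ov{\Sym(\fh^*)\otimes K}=\CC[x_1,\dots,x_k]\otimes K^\circ .
\end{equation}

For $1\le a\le k$, the operators $x_a$, $y_a$ and $u_a$ act on $M^\circ$, as does $W_k$. Here $u_a$ includes the term $-c\sum_{\alpha\in C}r_{\alpha a}$. By \eqref{eq:ux} we have $u_ax_\alpha=x_\alpha(u_a+c\,r_{\alpha a})$, so $u_a$ preserves $\im\sx$. Applying the anti-involution shows that it preserves $\ul M$ as well.

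The only terms of \eqref{eq:ux} for $1\le a,b\le k$ that mention $C$ are the $r_{\alpha a}x_a$. Each of them is $x_\alpha$ times an element of the group algebra, so their sum acts by zero on $\ov M$. Therefore \emph{$\ov M$ is an $H_k^+$-module}, with $X_a$ acting as $x_a$.

Since $\Omega$ acts by zero on $\ov M$, the Euler operators there satisfy
\begin{equation}\label{eq:euler}
E_k=E_\nu-\ell\Big(mh_0-c\binom m2\Big).
\end{equation}

\subsection{The Lowering Operator}

The operator $y_1$ does not preserve $\im\sx$. We correct it by the factor
\[
\phi=\big(u_1-h_0+c(m-1)\big)\eps_1^0+(1-\eps_1^0).
\]

\begin{lem}\label{lem:key}
For every $v\in M^\circ$, we have $pv\equiv x_1y_1\phi\,v$ modulo $\im\sx$.
\end{lem}

\begin{proof}
Put $z=x_1y_1$ and $J=\sum_{\alpha\in C}r_{\alpha1}$. All indices in $C$ have color $0$ on $M^\circ$. If $v$ has color $j\ne0$ at the index $1$, then $Jv=0$ and $(u_1-h_j)v=zv$, as required.

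Suppose $v$ has color $0$ at the index $1$. On such vectors, $u:=u_1-h_0$ equals $z-cJ$. For $\alpha\ne\alpha'$ we have $s_{\alpha1}s_{\alpha'1}=s_{\alpha'1}s_{\alpha\alpha'}$, so invariance under $S_m$ gives
\[
J^2v=(m-1)Jv+mv .
\]
Moreover, $Jzv=\sum_\alpha x_\alpha y_\alpha r_{\alpha1}v$ lies in $\im\sx$. Using $cJv=zv-uv$, we obtain
\[
u^2v=zuv-cJzv+c^2J^2v\equiv zuv+c(m-1)(z-u)v+c^2mv .
\]
This rearranges to $(u+cm)(u-c)v\equiv z\big(u+c(m-1)\big)v$.
\end{proof}

\begin{prop}\label{prop:action}
For every graded module $M$, the operator $y_1\phi$ descends to $\ov M$. The action of $H_k^+$ on $\ov M$ extends to an action of $A$, functorial in $M$, in which $Y_1$ acts as $y_1\phi$.
\end{prop}

\begin{proof}
If $M$ is induced, then the $X_a$ are injective on $\ov M$ by \eqref{eq:free}. Lemma \ref{lem:key} shows that $p\ov M\subset X_1\ov M$ and that $X_1^{-1}p$ is induced by $y_1\phi$. So Lemma \ref{lem:A}(c) applies.

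In general, write $M=P/R$ with $P$ induced. The kernel of $\ov P\to\ov M$ is the image of $R^\circ$, which is stable under $H_k^+$ and $y_1\phi$. It is therefore an $A$-submodule.
\end{proof}

\begin{defn}
For $M\in\cO_\nu$, we put $\sG_kM=H'\se\otimes_A\ov M$.
\end{defn}

This module belongs to $\cO(H')$. Indeed, symmetric polynomials in the $y_a^{\ell+1}$ without constant term lower the degree on $\ov M$, so they act locally nilpotently there. Their adjoint action on $H'$ is locally nilpotent, so the same holds on $\sG_kM$. Hence the $y_a$ act locally nilpotently on $\sG_kM$. By Proposition \ref{prop:morita}, the multiplicity of $L(\xi)$ in $\sG_kM$ is bounded by the dimension of $\ov M$ in degree $\theta'(\xi)$. There are finitely many $\xi$, so $\sG_kM$ has finite length.

\subsection{Verma Modules}

\begin{lem}\label{lem:top}
If $|\lambda|\le k$, then $X_\lambda^\circ$ and $S(\lambda^{(k)})$ are isomorphic simple $\cH_k$-modules.
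\end{lem}

\begin{proof}
We compare weights, that is, colors together with generalized eigenvalues of the $u_a$. In large integer rank, $X_\lambda^\circ$ is the Specht module of the skew shape obtained by removing the first $m$ boxes of the long row from $\lambda[n]$. By interpolation, the weights of $X_\lambda^\circ$ are indexed by the standard tableaux of shape $\lambda^{(k)}$, as follows. An index in the $(i+1)$st box of the row $(k-|\lambda|)$ has color $0$ and eigenvalue $h_0-c(m+i)$. An index in a box $\square\in\lambda^j$ has color $j$ and eigenvalue $h'_j-c\ct(\square)$.

The weights of $S(\lambda^{(k)})$ are given by Proposition \ref{prop:weights}, with $\gamma_a=1$ on the boxes of the component $*$ and $\gamma_a=0$ elsewhere. They are the same.

The eigenvalue of a box in the row and that of a box in $\lambda^0$ differ by $\pm c(\nu-i)$ for an integer $i\ge1$. Since $\nu\notin\ZZ_{\ge0}$, this difference is never $0$ or $\pm c$. Hence distinct tableaux have distinct weights. Moreover, whenever two standard tableaux differ by $s_a$, the intertwiner
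\[
s_a(u_a-u_{a+1})-c\sum_j\eps_a^j\eps_{a+1}^j
\]
is an isomorphism between their weight spaces. All standard tableaux are connected by such moves, so both modules are simple.

Finally, simple $\cH_k$-modules are determined by their weights. For $\ell=1$ this is \cite[Theorem 5.3.1]{Kl}. In general, $\cH_k$ is Morita equivalent to a direct sum of tensor products of degenerate affine Hecke algebras, by grouping the indices according to color.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
By \eqref{eq:eDelta}, \eqref{eq:free} and Lemma \ref{lem:top}, both $\ov{M_\nu(\lambda)}$ and $\se\Delta(\lambda^{(k)})$ are isomorphic to $H_k^+\otimes_{\cH_k}X_\lambda^\circ$ as $H_k^+$-modules. By the uniqueness in Lemma \ref{lem:A}(c), they are isomorphic as $A$-modules. Proposition \ref{prop:morita} now gives $\sG_kM_\nu(\lambda)\simeq\Delta(\lambda^{(k)})$. Right exactness is clear.
\end{proof}

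\section{Exactness in Bounded Degree}\label{sec:gap}

Fix integers $N,d\ge0$. Throughout this section we assume
\begin{equation}\label{eq:bound}
k>|\nu|+2N+d+\frac{d+\max_j|h_j-h_0|}{|c|}.
\end{equation}
We show that, in degrees at most $d$, the quotient $\ov M$ splits off from $M^\circ$ and is identified with $\ul M$.

\subsection{The Spectral Gap}

\begin{lem}\label{lem:gap}
Let $M=M_\nu(\lambda)$ with $|\lambda|\le N$, graded so that $X_\lambda$ has degree $0$. In degrees at most $d$, the operator $\Omega$ is invertible on $\im\sx$, and $\phi$ is invertible on $\ov M$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Call a function of $(c,h,\nu)$ \emph{large} if it has the form
\[
-ck+(h_j-h_0)+f+cg+\varepsilon c\nu,
\]
where $f,g,\varepsilon$ are integers with $0\le f\le d$, $|g|\le2N+d$ and $\varepsilon\in\{0,1\}$. Let $\cF$ be the finite set of nonempty sums of at most $N+d$ large functions.

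By \eqref{eq:bound}, the value of a large function at our parameters differs from $-ck$ by less than $|ck|$. Hence no element of $\cF$ vanishes there. Since $k>2N+d$, no element of $\cF$ vanishes identically in $(c,h)$ when $\nu$ is a large integer.

\textbf{Step 2.} Let $\nu=n$ be a large integer, and let $(c,h)$ be generic. On $M^\circ$ we have
\begin{equation}\label{eq:Omega}
\Omega=\sum_{\alpha\in C}u_\alpha-\sum_{i=1}^m\big(h_0-c(m-i)\big).
\end{equation}
We compute the diagonal entries of the right-hand side on all of $M$, using Proposition \ref{prop:weights}. Fix a pair $(\gamma,T)$ with $|\gamma|\le d$.

Call a box of $\lambda[n]$ \emph{outer} if it lies outside the long row or is one of the last $d$ boxes of that row. There are at most $N+d$ outer boxes. As $k\ge N+d$, none of them is among the first $m$ boxes of the long row. An outer box in the long row has content $n-|\lambda|-t$ with $1\le t\le d$. Any other outer box has content of absolute value at most $N$. Since $m=n-k$, we obtain the following: if the index $a$ is assigned an outer box, then the diagonal entry of $u_a-(h_0-c(m-i))$ is a large function for every $1\le i\le N+d$.

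An index with $\gamma_a>0$ receives one of the last $d$ entries of $T$, and hence an outer box. The indices $\alpha\in C$ with $\gamma_\alpha=0$ receive the first entries of $T$. Their boxes form an initial segment of the long row together with some boxes outside that row. So, for some $q\le N+d$, the set $C$ is assigned $q$ outer boxes and the first $m-q$ boxes of the long row, the latter with $\gamma_\alpha=0$. The diagonal entry of \eqref{eq:Omega} is therefore zero if $q=0$, and is a sum of $q$ large functions otherwise.

We have $q=0$ exactly when $\gamma$ vanishes on $C$ and the first $m$ entries of $T$ lie in the long row. By \eqref{eq:free}, the number of such pairs in each degree is the dimension of $\ov M$ in that degree. Since $\Omega$ is zero on the quotient $\ov M$ of $M^\circ$, all its eigenvalues on $\im\sx$ belong to $\cF$. Moreover, the weights of $\ov M$ come from the pairs with $q=0$.

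For such a pair, the index $1$ receives an outer box, or else it has $\gamma_1=0$ and receives the $(m+1)$st box of the long row. Hence each eigenvalue of $u_1-h_0+c(m-1)$ on $\ov M$ is either large or equal to $-c$.

\textbf{Step 3.} In each degree at most $d$, Step 2 shows that a power of $\prod_{F\in\cF}(\Omega-F)$ annihilates $\im\sx$. It gives a similar identity for $u_1$ on $\ov M$. The exponents can be taken independent of $n$, because the dimensions of the spaces involved are. These identities hold on a Zariski dense set of parameters, so they hold at ours by Subsection \ref{subsec:interp}. Step 1 and the assumption $c\ne0$ finish the proof.
\end{proof}

\subsection{Splitting and Singular Vectors}

Call a graded module $M$ \emph{bounded} if it is zero in negative degrees and $M_0,\dots,M_d$ involve only objects $X_\lambda$ with $|\lambda|\le N$. This class is closed under subquotients, extensions and duality. Let $M^{\mathrm{sing}}$ denote the kernel of the map $M\to\fh^*\otimes M$ adjoint to $y$.

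\begin{prop}\label{prop:split}
Let $M$ be bounded. In degrees at most $d$, the following statements hold.
\begin{enumerate}
\item[(a)] We have $M^\circ=\ul M\oplus\im\sx$, and $\ul M$ is the generalized kernel of $\Omega$. In particular, $M\mapsto\ov M$ is exact on bounded modules in these degrees.
\item[(b)] Let $V\subset\ov M$ be a graded $A$-submodule whose lowest nonzero piece $V_i$ has $i\le d$. Then $V_i$ is contained in the image of $(M^{\mathrm{sing}})^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The induced module $P=\Sym(\fh^*)\otimes M_{\le d}$ maps onto $M$ in degrees at most $d$. It has a finite filtration by Verma modules $M_\nu(\lambda)$ with $|\lambda|\le N$, generated in nonnegative degrees. By \eqref{eq:free}, this induces filtrations of $\ov P$ and of $\im\sx\subset P^\circ$, whose sections are the corresponding spaces for those Verma modules. So the conclusions of Lemma \ref{lem:gap} hold for $P$. They then hold for its quotient $M$.

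Duality exchanges $\sx$ with the transpose of $\sy$. Applying the previous paragraph to $M^\vee$, we find that $\Omega$ is invertible on $M^\circ/\ul M$. As $\Omega$ annihilates $\ul M$, we get $M^\circ=\ul M\oplus\im\Omega$, and $\ul M$ is the generalized kernel. Also $\im\Omega=\im\sx$, since $\Omega$ takes values in $\im\sx$ and is invertible there. Exactness follows because taking a generalized kernel is exact.

(b) Use (a) to identify $\ov M$ with $\ul M$. This identification commutes with $\cH_k$. The space $V_i$ is stable under $\cH_k$, and $\phi$ is invertible on it. Since $Y_1V_i=0$, Proposition \ref{prop:action} gives $y_1V_i\subset\im\sx$. But $y_1$ preserves $\ul M$, so $y_1V_i=0$ by (a). By symmetry under $S_k$, all of $y_1,\dots,y_k$ annihilate $V_i$. So does $\sy$, and the claim follows.
\end{proof}

\section{Equivalences and Multiplicities}\label{sec:main}

We now prove the main theorems and combine them with the known results in integer rank.

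\subsection{Comparison of Highest Weight Categories}

Let $\Sigma$ be a finite set of multipartitions with $\theta(\Sigma)\subset\theta_0+\ZZ_{\ge0}$, and let $\Lambda$ be the ideal it generates. Grade the objects of $\cO_\nu(\Lambda)$ by $E_\nu-\theta_0$. Fix $d\ge0$, and put
\[
N=\max_{\lambda\in\Sigma}|\lambda|+d,\qquad \Lambda_d=\{\lambda\in\Lambda\mid\theta(\lambda)-\theta_0\le d\}.
\]
The set $\Lambda_d$ is finite and convex. Every object of $\cO_\nu(\Lambda)$ is bounded in the sense of Section \ref{sec:gap}.

\begin{thm}\label{thm:main}
If $k$ satisfies \eqref{eq:bound}, then $\Lambda_d^{(k)}$ is convex, and $\sG_k$ induces an equivalence $\cO_\nu[\Lambda_d]\simeq\cO(H')[\Lambda_d^{(k)}]$. It sends the standard, costandard and simple objects labelled by $\lambda$ to those labelled by $\lambda^{(k)}$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Let $\theta_0'$ be the eigenvalue of $E_k$ corresponding to $\theta_0$ under \eqref{eq:euler}, and measure degrees from it. By \eqref{eq:monotone}, the labels $\xi$ with $\theta'(\xi)\in\theta'_0+\ZZ$ span a direct summand of $\cO(H')$. Among them, those with $\theta'(\xi)-\theta_0'>d$ form an ideal. Let $\cQ$ be the quotient of the summand by the Serre subcategory attached to this ideal. It is a highest weight category. By Proposition \ref{prop:morita}, a module $V$ becomes zero in $\cQ$ exactly when $\se V$ vanishes in degrees at most $d$.

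By Proposition \ref{prop:split}(a), the functor $\cO_\nu(\Lambda)\to\cQ$ induced by $\sG_k$ is exact. It annihilates the modules that vanish in degrees at most $d$. So it factors through an exact functor $G:\cO_\nu[\Lambda_d]\to\cQ$. By Theorem \ref{thm:B}(a), $G$ sends $M_\nu(\lambda)$ to $\Delta(\lambda^{(k)})$.

\textbf{Step 2.} Let $\lambda\in\Lambda_d$ and $M=M_\nu(\lambda)^\vee$. Then $M^{\mathrm{sing}}=X_\lambda$, and $X_\lambda^\circ$ is a simple $\cH_k$-module by Lemma \ref{lem:top}. By Proposition \ref{prop:split}(b), every submodule of $\ov M$ that is nonzero in some degree at most $d$ contains $X_\lambda^\circ$.

The submodule generated by $X_\lambda^\circ$ is the image of $\ov{M_\nu(\lambda)}$. By exactness of $G$, it represents the subobject $GL_\nu(\lambda)$ of $GM$. This subobject is thus nonzero and is contained in every nonzero subobject. So it is simple, and it is the socle of $GM$. Being a quotient of $\Delta(\lambda^{(k)})$, it is $L(\lambda^{(k)})$.

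\textbf{Step 3.} Exactness now gives
\begin{equation}\label{eq:mult}
[M_\nu(\lambda):L_\nu(\mu)]=[\Delta(\lambda^{(k)}):L(\mu^{(k)})]\qquad(\lambda,\mu\in\Lambda_d).
\end{equation}
It also shows that all composition factors of $\Delta(\lambda^{(k)})$ in $\cQ$ have labels in $\Lambda_d^{(k)}$. Hence $\Lambda_d^{(k)}$ is an ideal in the poset of $\cQ$, and in particular is convex. The corresponding Serre subcategory of $\cQ$ is $\cO(H')[\Lambda_d^{(k)}]$, and $G$ takes values in it.

The object $GM$ of Step 2 has socle $L(\lambda^{(k)})$ and the same composition factors as $\Delta(\lambda^{(k)})$. It therefore embeds in the costandard object with label $\lambda^{(k)}$. The two have the same length, so they are isomorphic.

\textbf{Step 4.} In a finite highest weight category, $\Ext^i(\Delta(\lambda),\nabla(\mu))$ vanishes unless $i=0$ and $\lambda=\mu$. In that case it is spanned by a map with simple image. By the previous steps, $G$ induces isomorphisms on all these groups. The standard objects generate the bounded derived category, and so do the costandard objects. Hence the derived functor of $G$ is fully faithful. Its image contains all standard objects, so it is an equivalence. As $G$ is exact, it is an equivalence of abelian categories.
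\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\Sigma=\{\lambda\}$ and $\theta_0=\theta(\lambda)$. Then $N=|\lambda|+d$, and \eqref{eq:bound} is the stated bound on $k$. If $\mu\in\Lambda_d$, apply \eqref{eq:mult}. Otherwise the left-hand side is zero. By \eqref{eq:euler} we have $\theta'(\mu^{(k)})-\theta'(\lambda^{(k)})=d$, so $L(\mu^{(k)})$ is nonzero in $\cQ$. Step 3 above then shows that the right-hand side is zero too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
Both categories decompose according to Euler eigenvalues modulo $\ZZ$, so we may assume $\theta(\Sigma)\subset\theta_0+\ZZ_{\ge0}$. Choose $d$ with $\Sigma\subset\Lambda_d$. The equivalence of Theorem \ref{thm:main} respects linkage orders by \eqref{eq:mult}. It therefore restricts to the subquotients attached to $\Sigma$ and $\Sigma^{(k)}$.
\end{proof}

\subsection{Kazhdan--Lusztig Formulas}\label{subsec:KL}

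We recall the result in integer rank, which was conjectured by Rouquier \cite{Ro}. Let $c=1/e$ for an integer $e\ge2$, and let the remaining parameter be $-c\,\mathbf s$, where $\mathbf s$ is a vector of integers. Then the multiplicities $[\Delta(\xi):L(\eta)]$ are the values at $1$ of the coefficients of Uglov's canonical basis \cite{Ug} in the Fock space for $\widehat{\mathfrak{sl}}_e$ attached to $\mathbf s$ \cite{RSVV,Lo16,We17}. These coefficients are parabolic Kazhdan--Lusztig polynomials of affine type A. For the computation at arbitrary complex parameters, see \cite{Ro,We17,We19}.

Theorem \ref{thm:A} transfers all of these formulas to $\cO_\nu$. Intervals in the linkage order are finite, so inverting the multiplicity matrix expresses the character of $L_\nu(\lambda)$ in each degree through the characters of the $\Sym(\fh^*)\otimes X_\mu$.

\begin{ex}
Let $c=1/e$ and $h=-c(s_0,\dots,s_{\ell-1})$ with $s_j\in\ZZ$, and let $\nu$ be a negative integer. By \eqref{eq:dict}, the multiplicities in $\cO_\nu$ are read off from the Fock space of level $\ell+1$ attached to
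\[
\mathbf s=(s_0+\nu-k,\ s_0-1,\ s_1,\dots,s_{\ell-1}),\qquad k\gg0 .
\]
Only the basis vectors whose first component has at most one row are used.
\end{ex}

\begin{ex}
Let $\ell=1$. After rescaling the $y_a$, the algebra $H'$ is the Cherednik algebra of type $B_k$ with
\[
[y_a,x_a]=1-c\sum_{b\ne a}(s_{ab}+s_{ab}t_at_b)-2c't_a,\qquad c'=\tfrac12+c(\nu-k+1),
\]
where $t_a$ is the $a$th sign change. Theorem \ref{thm:A} reads
\[
[M_\nu(\lambda):L_\nu(\mu)]=\big[\Delta\big((k-|\lambda|),\lambda\big):L\big((k-|\mu|),\mu\big)\big].
\]
As a check, the Euler element allows a singular copy of the reflection representation in degree $2i+1$ of the polynomial representation of type $B_k$ exactly when $2(k-1)c+2c'=2i+1$. With our value of $c'$, this condition becomes $c\nu=i$. It is independent of $k$, and by \eqref{eq:theta} it is the condition $\theta(\square)-\theta(\emptyset)=i$ in complex rank.
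\end{ex}

\end{document}
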